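\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\title{A short proof of Ma's theorem on edges\\ not in monochromatic copies of a bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $H$, write $f(n,H)$ for the largest number of edges that lie in no monochromatic $H$ in a red-blue coloring of $K_n$. Ma proved that if $H$ is a reducible bipartite graph and $n$ is large, then $f(n,H)$ is the Tur\'an number $ex(n,H)$, and that the optimal colorings are exactly those in which some color class is an extremal $H$-free graph. We give a short proof of both statements. It rests on one observation: a maximal blue clique through an edge that lies in no blue $H$ has fewer than $|V(H)|$ vertices, and it dominates all other vertices in red. A separate short argument proves the extension of Ma's theorem due to Liu, Pikhurko and Sharifzadeh.
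\end{abstract}

\section{Introduction}
Let $H$ be a graph with at least two edges.\footnote{This is assumed throughout. If $H$ has a single edge, then $ex(n,H)=0$ for large $n$, and the ratio defining a weak vertex below has no meaning.}
We write $f(n,H)$ for the largest possible number of edges lying in no monochromatic copy of $H$ when the edges of $K_n$ are colored red and blue. The {\it Tur\'an number} $ex(n,H)$ is the largest size of an $H$-free graph on $n$ vertices, and an $H$-free graph of this order and size is called {\it extremal}. Coloring an extremal graph red and its complement blue shows that
\begin{align}\label{equ:lower}
f(n,H)\ge ex(n,H).
\end{align}
For triangles and large $n$, equality is due to Erd\H{o}s, Rousseau and Schelp (see \cite{E97}), and it is also a consequence of work of Pyber \cite{P86}. Keevash and Sudakov \cite{KS} obtained equality for $C_4$ and for all edge-color-critical graphs, and raised the following question.

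\begin{prob}[\cite{KS}]\label{prob:main}
Does every graph $H$ attain equality in \eqref{equ:lower} for all large $n$?
\end{prob}

The answer is negative in general, as shown by Yuan \cite{Y1}, and Zhu, Gy\H{o}ri, He, Lv, Salia, Tompkins and Varga \cite{Z} found bipartite counterexamples. It is positive, however, for a large class of bipartite graphs. A vertex $w$ of a bipartite graph $H$ is {\it weak} if
$$ex(n,H-w)/ex(n,H)\to 0\quad\text{as } n\to\infty,$$
and $H$ is {\it reducible} if $H-w$ is connected for some weak vertex $w$. Examples are the even cycles, the Theta graphs, and $K_{s,t}$ with $t$ large in terms of $s\ge 2$; see \cite{Ma}. The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}[Ma \cite{Ma}]\label{thm:main}
If $H$ is a reducible bipartite graph and $n$ is large enough, then $f(n,H)=ex(n,H)$. Furthermore, the colorings attaining $f(n,H)$ are exactly those in which the red graph or the blue graph is extremal for $H$.
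\end{theorem}

We know of two earlier proofs. Let $h=|V(H)|$. Ma \cite{Ma} selects a red star and a blue star, each through a case distinction, and sorts the other vertices into up to $2^{2h+2}$ classes by the colors they send to the stars. He shows that two exceptional classes are small, and then counts edges within and between the remaining classes. Liu, Pikhurko and Sharifzadeh \cite{LPS} prove a more general theorem, which covers every reducible graph except the path with two edges. They extend Ma's argument to a lemma on stars and matchings, and follow it with a case analysis on degrees.

Our proof uses a single maximal clique, grown from an edge that lies in no monochromatic $H$. The clique is small because of that edge, and it is dominating in the other color because it is maximal. This replaces the stars, the color patterns and the exceptional classes, and leaves fewer than $h$ classes in all. We keep two steps from \cite{Ma}: completing a copy of $H-w$ to $H$ by a common neighbor, and the final deduction of the theorem. Both are proved in full below. That a maximal clique dominates in the complementary color is a standard fact. It is applied to Problem \ref{prob:main} in \cite[Section 3]{Z}, but there to a large clique supplied by Ramsey's theorem, whereas our argument depends on the clique being small.

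Section 2 contains the whole proof of Theorem \ref{thm:main} and uses no outside results. In Section 3, which is not needed for that proof, we give a short argument for the more general theorem of \cite{LPS}. Section 4 has some quantitative remarks.

\section{Reducible bipartite graphs}
Given a red-blue coloring $c$ of the edges of $K_n$, call an edge {\it NIM-$H$} if no monochromatic copy of $H$ contains it, and let $E_c$ be the set of these edges. Theorem \ref{thm:main} will follow from the next statement, in which the bound is uniform in $c$ and the two colors may be exchanged.

\begin{theorem}\label{thm:str}
Let $H$ be a reducible bipartite graph. If $E_c$ contains a blue edge, then it contains only $o(ex(n,H))$ red edges.
\end{theorem}

\begin{proof}
Let $h=|V(H)|$, and let $w$ be a weak vertex with $H-w$ connected. Extend a blue NIM-$H$ edge to a maximal blue clique $S$. Every edge of $K_h$ lies in a copy of $H$, so $|S|\le h-1$. By maximality, every vertex outside $S$ has a red neighbor in $S$. We may therefore partition $V(K_n)\setminus S$ into sets $A_s$, $s\in S$, some possibly empty, such that all edges from $s$ to $A_s$ are red.

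For $s,t\in S$, possibly equal, consider the red NIM-$H$ edges with one end in $A_s$ and the other in $A_t$. Suppose that they contain a copy of $H-w$. Since $H$ is bipartite and $H-w$ is connected, any two neighbors of $w$ are joined in $H-w$ by a path of even length. Hence the copy places all neighbors of $w$ in one of the two sets, say $A_s$. Using $s$ for $w$, we obtain a red $H$ containing a NIM-$H$ edge, which is impossible. Summing over the at most $\binom h2$ choices of $\{s,t\}$, we find that at most
$$\binom h2\, ex(n,H-w)=o(ex(n,H))$$
red NIM-$H$ edges avoid $S$.

Finally, each of the fewer than $h$ vertices of $S$ meets $o(ex(n,H))$ red NIM-$H$ edges. Indeed, if $h\ge 4$, then a matching is $(H-w)$-free, so $n-1\le 2\,ex(n,H-w)=o(ex(n,H))$. If $h=3$, then $H$ is the path with two edges, so a vertex meets at most one red NIM-$H$ edge, while $ex(n,H)=\lfloor n/2\rfloor$.
\end{proof}

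\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be large and let $c$ be any coloring with $|E_c|\ge ex(n,H)$. If both colors occurred in $E_c$, then Theorem \ref{thm:str}, applied to each color, would give $|E_c|=o(ex(n,H))$. So all edges of $E_c$ have one color, say red.

There are at most $ex(n,H)$ red edges. Otherwise, $ex(n,H)$ edges of $E_c$ together with one further red edge would contain a red $H$, and this copy would use an edge of $E_c$ because $H$ has at least two edges. It follows that $|E_c|=ex(n,H)$ and that every red edge is NIM-$H$, so the red graph is extremal. With \eqref{equ:lower}, this shows that $f(n,H)=ex(n,H)$ and that every optimal coloring has an extremal color class. Conversely, an extremal color class consists of $ex(n,H)=f(n,H)$ NIM-$H$ edges, so any coloring with such a class is optimal.
\end{proof}

\section{Generalization to weakly-reducible graphs}
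Liu, Pikhurko and Sharifzadeh \cite{LPS} call a bipartite graph $H$ on $h$ vertices {\it weakly-reducible} if some vertex $w$ satisfies $ex(n,H-w)<ex(n,H)-2^{2h^2}n$ for all large $n$. Here $H-w$ may be disconnected. They prove that the conclusions of Theorem \ref{thm:main} hold for these graphs. We deduce this from the following bound.

\begin{theorem}\label{thm:gen}
Let $H$ be a bipartite graph on $h$ vertices, and let $w$ be a vertex such that $H-w$ has an edge. If both colors occur in $E_c$, then
$$|E_c|\le ex(n,H-w)+h(4^h+4)n.$$
\end{theorem}

Three ideas in the proof come from \cite[Section 3]{LPS}: that NIM-$H$ edges avoid large monochromatic complete bipartite graphs, that one color has no large NIM-$H$ star, and that an end of a NIM-$H$ edge can play the role of $w$. We organize them around one claim of bipartite Ramsey type, which makes matchings and the classification of all vertices unnecessary. For an earlier use of Ramsey arguments on NIM-$H$ edges, see \cite[Section 5]{Y2}.

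\begin{proof}
For disjoint sets $A$ and $B$, let $(A,B)$ be the complete bipartite graph between them. If $|A|,|B|\ge h$ and $(A,B)$ is monochromatic, then it has no NIM-$H$ edge, since every edge of $K_{h,h}$ lies in a copy of $H$. Put $m=h4^h+2h$.

\medskip

{\bf Claim.} Suppose that a vertex $v$ is joined to all vertices of an $m$-set $Z$ by red NIM-$H$ edges. Then for every $2h$-set $T$ there are $h$-sets $T'\subseteq T$ and $Z'\subseteq Z\setminus T$ such that $(T',Z')$ is blue.

\medskip

As $|Z\setminus T|\ge h2^{2h}$, some $h$ vertices of $Z\setminus T$ send the same pattern of colors to $T$, and some color occurs at least $h$ times in this pattern. This gives $h$-sets with $(T',Z')$ monochromatic. If it were red, then $(T'\cup\{v\},Z')$ would be red and would contain a NIM-$H$ edge. The claim follows.

\medskip

If every vertex meets fewer than $m$ NIM-$H$ edges of each color, then $|E_c|<mn$ and we are done. By symmetry, we may thus assume that some $v$ and $Z$ as in the claim exist. No vertex $u$ is then joined to a $2h$-set $T$ by blue NIM-$H$ edges, for the claim would give a blue graph $(T',Z'\cup\{u\})$ containing a NIM-$H$ edge. So $E_c$ has at most $hn$ blue edges.

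To count the red edges, fix a blue NIM-$H$ edge $xy$, and write $B(u)$ for the blue neighborhood of $u$. We show that for some $z\in\{x,y\}$, no vertex sends $m$ red NIM-$H$ edges to $B(z)$. If $|B(x)|<2h$, take $z=x$. Otherwise fix a $2h$-set $T\subseteq B(x)$. If some vertex were joined to an $m$-set $Z\subseteq B(y)$ by red NIM-$H$ edges, then the claim would give a blue graph $(T'\cup\{y\},Z'\cup\{x\})$ containing $xy$. So we can take $z=y$.

Consequently at most $mn$ red NIM-$H$ edges meet $B(z)\cup\{z\}$. The others form a graph $G$ on the red neighborhood of $z$, and $G$ is $(H-w)$-free, since $z$ would complete a copy of $H-w$ to a red $H$. If $G$ has fewer than $h$ vertices, then it has at most $hn$ edges. Otherwise it stays $(H-w)$-free when isolated vertices are added, so it has at most $ex(n,H-w)$ edges. Altogether $|E_c|\le ex(n,H-w)+(m+2h)n$, as required.
\end{proof}

\begin{coro}[Liu, Pikhurko and Sharifzadeh \cite{LPS}]
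The conclusions of Theorem \ref{thm:main} hold for every weakly-reducible bipartite graph $H$.
\end{coro}

\begin{proof}
We have $h(4^h+4)\le 2^{3h}\le 2^{2h^2}$. So for large $n$, Theorem \ref{thm:gen} shows that $E_c$ is monochromatic whenever $|E_c|\ge ex(n,H)$. The second paragraph of the proof of Theorem \ref{thm:main} now applies without change.
\end{proof}

\section{Concluding remarks}
The proof in Section 2 also gives a better constant. Let $H$ be bipartite with $h\ge 4$ vertices, and let $H-w$ be connected. If both colors occur in $E_c$, then our count yields
$$|E_c|\le 2\left(\binom h2+2(h-1)\right)ex(n,H-w)=(h-1)(h+4)\,ex(n,H-w).$$
The corresponding factor in \cite{Ma} is $2^{4h+6}$. Thus both conclusions of Theorem \ref{thm:main} hold for every $n$ with
$$ex(n,H)>(h-1)(h+4)\,ex(n,H-w).$$

For example, take $H=K_{2,t}$ with $t\ge2$ and $H-w=K_{1,t}$. Then $ex(n,H-w)\le (t-1)n/2$, while $ex(n,H)\ge ex(n,C_4)=(1/2+o(1))n^{3/2}$ by \cite{B66,ERS}. So the theorem holds for $K_{2,t}$ as soon as $n\ge Ct^6$, where $C$ is an absolute constant. For $t=2$, Keevash and Sudakov \cite{KS} showed that $f(n,C_4)=ex(n,C_4)$ for all $n\ge 7$. It would be interesting to know how the true threshold grows with $t$.

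\begin{thebibliography}{99}

\bibitem{B66} W. G. Brown, On graphs that do not contain a Thomsen graph, {\it Canad. Math. Bull.} {\bf 9} (1966), 281--285.

\bibitem{E97} P. Erd\H{o}s, Some recent problems and results in graph theory, {\it Discrete Math.} {\bf 164} (1997), 81--85.

\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi and V. T. S\'os, On a problem of graph theory, {\it Studia Sci. Math. Hungar.} {\bf 1} (1966), 215--235.

\bibitem{KS} P. Keevash and B. Sudakov, On the number of edges not covered by monochromatic copies of a fixed graph, {\it J. Combin. Theory Ser. B} {\bf 90} (2004), 41--53.

\bibitem{LPS} H. Liu, O. Pikhurko and M. Sharifzadeh, Edges not in any monochromatic copy of a fixed graph, {\it J. Combin. Theory Ser. B} {\bf 135} (2019), 16--43; arXiv:1705.01997.

\bibitem{Ma} J. Ma, On edges not in monochromatic copies of a fixed bipartite graph, {\it J. Combin. Theory Ser. B} {\bf 123} (2017), 240--248; arXiv:1605.09141.

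\bibitem{P86} L. Pyber, Clique covering of graphs, {\it Combinatorica} {\bf 6} (1986), 393--398.

\bibitem{Y1} L.-T. Yuan, Extremal graphs for edge blow-up of graphs, arXiv:1908.02025.

\bibitem{Y2} L.-T. Yuan, Extremal graphs for wheels, arXiv:2001.02628.

\bibitem{Z} X. Zhu, E. Gy\H{o}ri, Z. He, Z. Lv, N. Salia, C. Tompkins and K. Varga, Edges not covered by monochromatic bipartite graph, {\it SIAM J. Discrete Math.} {\bf 37} (2023), 2508--2522; arXiv:2210.11037.

\end{thebibliography}

\end{document}
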